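\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Rat}{\mathscr{R}_\Q}
\newcommand{\Ult}{\mathscr{U}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Nm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cont}{c}
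\DeclareMathOperator{\sys}{sys}

\numberwithin{equation}{section}
\title[Local focusing without linearisation]
{Local focusing of translated measures\\
in $S$-arithmetic homogeneous spaces,\\ without linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Richard and Zamojski on limits of
analytically stable translates of a piece of orbit in an $S$-arithmetic
homogeneous space. The linearisation method is not used. In its place we apply
a second time, to a rescaled lattice, the non-divergence estimate which already
rules out escape of mass. The proof does not need the acting group to be
reductive, and it gives a sharper focusing criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counting integral points on a homogeneous variety \cite{DRS,EMS} and
distributing Galois orbits in a Shimura variety \cite{RYZ} lead to the same
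question. Take a bounded open subset $\Omega$ of a subgroup $H$ of $G$, push
its Haar probability to a measure $\mu_\Omega$ on an arithmetic quotient
$G/\Gamma$, and translate it by elements $g_i$ of $G$. What are the limits of
$g_i\mu_\Omega$, and what does a given limit impose on the $g_i$?

Eskin, Mozes and Shah \cite{EMS} treated orbits of finite volume of rational
subgroups of real groups. Richard and Zamojski \cite[Theorem~3]{RZ} answered
the question in the $S$-arithmetic setting, with no rationality assumption on
$H$, for sequences $(g_i)$ which are analytically stable. Both proofs combine
Ratner's measure classification with the linearisation method of Dani and
Margulis \cite{DM}.

This article proves the theorem of Richard and Zamojski in full
(Theorem~\ref{main}) from two dynamical results on which their work also
relies. These are the measure classification and the quantitative
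non-divergence estimate of Kleinbock, Margulis and Tomanov \cite{KM,KT}.

The main observation is the following. Let $W$ be generated by one-parameter
unipotent subgroups, and let $\lie{w}$ be spanned by their generators. If
the orbit $Wg\Gamma$ has a smaller closure than expected, then an unexpected
integral linear form vanishes on $\Ad(g^{-1})\lie{w}$. Stretch the lattice of
linear forms so as to lengthen every form except those which vanish there. The
exceptional points become those at which the stretched lattice keeps a short
vector. The non-divergence estimate bounds the measure of exactly such sets.

\subsection{A particular case}
The following consequence of Theorem~\ref{equi} needs little notation.
Analytic stability is defined in \S\ref{secstab}.

\addtocounter{theorem}{-1}
\begin{theorem}\label{particular}
Let $G=SL_n(\R)$ and $\Gamma=SL_n(\Z)$. Let $\Omega$ be a non-empty bounded
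open subset of a connected Lie subgroup $H$, and let $(g_i)$ be analytically
stable. Suppose that $\sup_{\omega\in\Omega}\Nm{g_i\omega x}\to\infty$ for
every rational vector $x$, in a $\Q$-representation of $SL_n$, which is not
fixed by $G$. Then $g_i\mu_\Omega$ converges to the $G$-invariant probability
on $G/\Gamma$.
\end{theorem}

\section{Setting}

\subsection{The $S$-arithmetic setting}
Fix a finite set $S$ of places of $\Q$. Put $\Q_S=\prod_{v\in S}\Q_v$, and let
$\Z_S$ be obtained from $\Z$ by inverting the primes of $S$. A bold letter
denotes an algebraic group, and the same letter in italics its group of
$\Q_S$-points. Representations are algebraic and finite dimensional.

Let $\bG$ be a connected semisimple $\Q$-group. Let $\Gamma\subset\bG(\Q)$ be
an $S$-arithmetic lattice of $G$, that is, a lattice commensurable with
$\bG(\Z_S)$. We consider a subgroup $H=\prod_{v\in S}H_v$ of $G$ such that
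\begin{itemize}
\item at the real place, $H_v$ is a connected Lie subgroup, with its Lie group
topology;
\item at a prime, $H_v$ is the group of $\Q_v$-points of a connected algebraic
$\Q_v$-subgroup.
\end{itemize}
In \cite{RZ} the group $H$ is also reductive in $G$. We shall not need this.
Connectedness has the following consequence.
\begin{equation}\label{Z}\tag{Z}
\text{A regular function vanishes on $H_v$ identically or only on a null set.}
\end{equation}
The same holds for the $\Q_v$-points of any connected algebraic group.

\subsection{Sequences of probabilities}
Let $\Omega$ be a non-empty bounded open subset of $H$, and $\mu$ the left Haar
measure of $H$ with $\mu(\Omega)=1$. The image of $\mu|_\Omega$ in $G/\Gamma$
is written $\mu_\Omega$. Weak convergence of measures is tested on continuous
functions with compact support. As in \cite{RZ}, $O(1)$ and $o(1)$ are the
classes of sequences in $G$ which are bounded and which tend to the
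identity~$e$.

\subsection{\emph{Analytic stability} hypothesis}\label{secstab}
A sequence $(g_i)_{i\geq0}$ in $G$ is \emph{analytically stable} if, for every
representation $V$ of $\bG$ over $\Q_S$ and every norm on $V$,
\begin{equation}\tag{An.S.}
\exists C>0,\ \forall i,\ \forall x\in V,\qquad
\Nm{x}\leq C\sup_{\omega\in\Omega}\Nm{g_i\omega x}.
\end{equation}

We use this one place at a time. Let $V$ be a representation over $\Q_v$, on
which $G$ acts through $\bG(\Q_v)$, and let $B\subset H_v$ be open and
non-empty. By~\eqref{Z}, finitely many $h_j\in B$ span the same subspace of
$\End(V)$ as $H_v$ does. So for each bounded $B'\subset H_v$ we have, uniformly
in $g\in G$ and $x\in V$,
\begin{equation}\label{compare}
\sup_{h\in B'}\Nm{ghx}\ll\max_j\Nm{gh_jx}.
\end{equation}
A stable sequence therefore satisfies, uniformly in $i$ and $x$,
\begin{equation}\label{stab}
\Nm{x}\ll\sup_{h\in B}\Nm{g_ihx}.
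\end{equation}

\subsection{Notations from Ratner theory}\label{secratner}
A \emph{one-parameter unipotent subgroup} is a group
$\{\exp(tX)\mid t\in\Q_v\}$, where $v\in S$ and $X\in\lie{g}(\Q_v)$ is
nilpotent. For a subgroup $K$ of $G$, let $K^+$ be the group generated by those
which lie in $K$, and put
\[K^H=\bigcap_{h\in H}hKh^{-1}.\]
The \emph{Ratner class} $\Rat$ consists of the $\Q$-subgroups $\bL$ of $\bG$ in
which $L^+$ is Zariski dense over $\Q$. They are connected and have no
non-trivial $\Q$-character. The \emph{Ratner type} $[\bL]$ is the
$\Gamma$-conjugacy class of $\bL$.

For $\bL\in\Rat$, the group $\Gamma\cap L$ is a lattice in $L$ \cite{Bo}, hence
in
\[L^{++}=\overline{L^+(\Gamma\cap L)}.\]
This is an open subgroup of finite index of $L$ (see Appendix~\ref{appB}). We
write $\mu_L$ for the $L^{++}$-invariant probability on the closed orbit
$L^{++}\Gamma/\Gamma$. It is the measure $\mu_{L^{++}}$ of \cite{RZ}.

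Finally, let $N$ consist of the elements of $G$ which normalise $L$ and have
determinant $1$ on its Lie algebra. Put $\Gamma_N=\Gamma\cap N$, $F=N^H$ and
$M=(L^{++})^H$, and let $H'$ be the centraliser of $H$ in $G$.

\section{Statements}

\subsection{Main Theorem with Comments}

\begin{theorem}[Richard--Zamojski {\cite[Theorem~3]{RZ}}]\label{main}
Let $(g_i)_{i\geq0}$ be analytically stable, and suppose that $g_i\mu_\Omega$
converges weakly to $\mu_\infty$. There are a Ratner type $[\bL_0]$, determined
by $\mu_\infty$ alone, and a partition of $(g_i)$ into finitely many
subsequences, with the following property. For each of these subsequences there
are $\bL\in[\bL_0]$, $g_\infty\in G$ and
$n_\infty\in\overline{(H'\cap F)\Gamma_N}\subset N$ such that:
\begin{enumerate}
\item \textbf{Limit measures.} One has
\begin{equation}\label{limit}
\mu_\infty=g_\infty\int_\Omega\omega\, n_\infty\,\mu_L\;d\mu(\omega).
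\end{equation}
\item \textbf{Focusing criterion.} The subsequence is of class
$O(1)\,(H'\cap F)\,L^H$, and it has a further subsequence of class
$g_\infty\, o(1)\, n_\infty M$.
\end{enumerate}
\end{theorem}

We shall prove this with $n_\infty=e$, and with the smaller class $O(1)M$ in
place of $O(1)(H'\cap F)L^H$. Thus $N$, $F$ and $H'$ play no part in the proof.
We do not assume that $\mu_\infty\neq0$.

\subsection{Context}
The proof in \cite{RZ} follows the strategy of \cite{EMS}, and the revised text
in \cite{RYZ} also proceeds by linearisation. We know of no other proof. The
argument of \cite{RZ} requires
\begin{itemize}
\item an $S$-arithmetic theory of linearisation, with singular sets, their
self-intersections and a covering argument of its own;
\item a lifting of the limit measure, of the convergence and of the ergodic
decomposition to $G/\Gamma_N$;
\item a criterion for boundedness modulo a centraliser in a non-reductive
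group, and a study of centralisers in quotients.
\end{itemize}
Here Proposition~\ref{generic} replaces the first item. The second disappears
because we read the focusing off the sequence $(g_i)$ before looking at any
measure. The third is replaced by one more use of stability,
inequality~\eqref{last}.

Several ideas are borrowed. Lemma~\ref{focusing}, and the use in it of Kempf's
lemma \cite[Lemma~1.1]{Ke}, are due to Richard and Shah
\cite[Theorem~1.2]{RS}; we include the proof. That stability leaves only
finitely many integral vectors to consider is observed in \cite{RS,RZ}.
Unipotent invariance is produced as in \cite[Proposition~2.2]{EMS}, and doing
so modulo a maximal group $W$ is the plan of \cite{RZ}. Zhang \cite{Zh}
describes limits of translates of closed orbits by means of minimal observable
subgroups, and our group $\bA$ is of a similar nature.

Detecting a linear relation through a short vector of a rescaled lattice is the
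principle of Dani's correspondence \cite{Da}, which was combined with
non-divergence in \cite{KM}. Avoidance of singular sets and non-divergence are
known to be closely related; see \cite{LMMS} for effective statements. We have
not found in the literature the direct deduction of the first from the second
given in \S\ref{secgeneric}.

\subsection{Complements}\label{seccompl}
We deduce Theorem~\ref{main} from a statement which is uniform in $\Omega$ and
identifies the group. To avoid repeated extractions, fix a non-principal
ultrafilter $\Ult$ on the set of indices. A property holds \emph{for most $i$}
if it holds on a member of $\Ult$. In this subsection and in
\S\S\ref{secmain} and~\ref{secpost}, \emph{limits in $i$ are taken along
$\Ult$, and a sequence is called bounded if it is so on a member of $\Ult$}.
Bounded sequences in $G$ or in a representation then converge, and unbounded
ones tend to infinity.

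A \emph{bounded vector} is a vector $x\in V(\Q)$, in some $\Q$-representation
$V$ of $\bG$, such that $(g_ihx)_i$ is bounded in $V(\Q_S)$ for every $h\in H$.

\begin{theorem}\label{equi}
Let $(g_i)$ be analytically stable, and let $\bA$ be the intersection of the
stabilisers in $\bG$ of all bounded vectors.
\begin{enumerate}
\item The group $(A^H)^+$ is Zariski dense over $\Q$ in $\bA$. In particular
$\bA\in\Rat$.
\item One can write $g_i=b_iw_i$, where $w_i\in(A^H)^+$ and $b_i$ has a limit
$g_\infty$ in $G$.
\item For all $\psi\in L^1(H,\mu)$ and $\varphi\in C_c(G/\Gamma)$,
\[
\lim_i\int_H\psi(h)\,\varphi(g_ih\Gamma)\,d\mu(h)
=\int_H\psi(h)\,(g_\infty h\mu_A)(\varphi)\,d\mu(h).
\]
\end{enumerate}
\end{theorem}

In the situation of Theorem~\ref{particular}, \eqref{compare} shows that
$\bA=\bG$ for every $\Ult$, and that theorem follows.

\section{Proof of Theorems~\ref{main} and~\ref{equi}}

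\subsection{Notations and tools}\label{sectools}

\subsubsection{Measure classification}
For a subgroup $W=W^+$ of $G$ and for $g\in G$, let $\bK_W(g)$ be the Zariski
closure over $\Q$ of $g^{-1}Wg$. It belongs to $\Rat$. Its Ratner type and the
measure $g\mu_{K_W(g)}$ depend only on $g\Gamma$. We use Ratner's theorem in the
following form (see Appendix~\ref{appB}).

\begin{proposition}\label{ratner}
Every finite $W$-invariant measure $\lambda$ on $G/\Gamma$ satisfies
\[\lambda=\int g\mu_{K_W(g)}\;d\lambda(g\Gamma).\]
\end{proposition}

\subsubsection{The real place}
Suppose that $\infty\notin S$. Then $\Gamma\cap\bG(\Z)$ is discrete and bounded
in $G$, hence finite. It is a lattice in $\bG(\R)$, which is therefore compact.
Add $\infty$ to $S$, and give $H$ and the $g_i$ trivial real components. This
affects neither stability, nor the bounded vectors, nor the unipotent
subgroups. The projection $(\bG(\R)\times G)/\Gamma\to G/\Gamma$ is a quotient
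by a compact group. It sends $\mu_L$ to $\mu_L$, and $W$-invariant measures
lift along it. So Theorem~\ref{equi} and Proposition~\ref{ratner} for
$S\cup\{\infty\}$ imply the same statements for $S$. Only these two statements
are used in \S\ref{secdeduce}. Everywhere else \emph{we assume that
$\infty\in S$}.

\subsubsection{Non-divergence}
Give $\bigwedge^r\Q_v^m$ the Euclidean norm if $v=\infty$, and the maximum norm
otherwise. The \emph{content} of $x\in\bigwedge^r\Q_S^m$ is
$\cont(x)=\prod_v\Nm{x_v}$. For $\theta\in GL_m(\Q_S)$ put
\[\sys(\theta)=\inf\{\cont(\theta\xi)\mid\xi\in\Z_S^m,\ \xi\neq0\}.\]
An \emph{integral $r$-vector}, for $1\leq r\leq m$, is a non-zero product
$\xi_1\wedge\dots\wedge\xi_r$ with $\xi_j\in\Z_S^m$. After multiplication by a
unit of $\Z_S$, which preserves the content, it has integer coordinates and its
content is its Euclidean norm. So integral $r$-vectors have content at least
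$1$, and up to units only finitely many have content below a given bound.

We use the estimate of Kleinbock and Tomanov in the following form (see
Appendix~\ref{appA}).

\begin{proposition}\label{nondiv}
Let $m\geq1$, and let $\prod_vU_v$ be an open neighbourhood of a point $h_0$ of
$H$. For each $v$, let $\mathscr{F}_v$ be a finite dimensional space of
analytic functions $U_v\to\Q_v$. There are an open neighbourhood
$B=\prod_vB_v$ of $h_0$, relatively compact in $\prod_vU_v$, and constants
$C,\alpha>0$ with the following property.

Let $\theta=(\theta_v)$, where $\theta_v\colon U_v\to GL_m(\Q_v)$ has entries in
$\mathscr{F}_v$, and let $\rho>0$. Suppose that
$\sup_{h\in B}\cont(\theta(h)x)\geq\rho^r$ for all $r$ and all integral
$r$-vectors $x$. Then, for all $T>0$,
\[\mu\{h\in B\mid\sys(\theta(h))<T\}\leq C(T/\rho)^\alpha.\]
\end{proposition}

\subsubsection{Algebraic groups}
Let $k$ be $\Q$ or $\Q_v$, and let $\bK$ be a $k$-subgroup of $\bG$. It is
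\emph{observable} if it is the stabiliser of a $k$-rational vector in a
$k$-representation of $\bG$. We need four classical facts.
\begin{enumerate}
\item[(G1)] If $\bK$ has no non-trivial $k$-character, it is observable
(Chevalley).
\item[(G2)] If $\bK$ is observable, so is its identity component, and every
$k$-representation of $\bK$ embeds in the restriction of a $k$-representation
of $\bG$ \cite{BHM,TB}.
\item[(G3)] Let $k=\Q_v$ and let $\bK'\subset\bK$ be a $k$-subgroup. Then
$\bK(k)/\bK'(k)$ maps homeomorphically onto an open and closed subset of
$(\bK/\bK')(k)$ \cite[\S3.1]{PR}.
\item[(G4)] If $k=\Q_v$ and $\bK(k)^+$ is Zariski dense in $\bK$, then
$\bK(k)^+$ has finite index in $\bK(k)$ \cite[6.14]{BT}.
\end{enumerate}

\subsection{Structure of the proof}
We first move the $g_i$ into $A^H$. We then keep the parameter $h\in H$ as a
coordinate, and take a limit $\nu$ of measures on $H\times G/\Gamma$. Let $W$
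be generated by the one-parameter unipotent subgroups of $A^H$ which preserve
$\nu$. Non-divergence shows that $\bK_W$ is almost everywhere equal to a single
normal subgroup $\bL$ of $\bA$. By Ratner's theorem, $\nu$ is unchanged by
averaging along $\mu_L$. Finally $(g_i)$ is bounded modulo $W$, since otherwise
$\nu$ would have more unipotent invariance.

\subsection{Proof of Theorem~\ref{equi} -- Main part of the proof}
\label{secmain}

\subsubsection{Moving the sequence into $A^H$}
Direct sums of bounded vectors are bounded. By noetherianity, $\bA$ is
therefore the stabiliser of one bounded vector $x_0$, and it is observable.
Since $\Gamma x_0$ is discrete and closed, $A\Gamma/\Gamma$ is closed in
$G/\Gamma$, and so homeomorphic to $A/(\Gamma\cap A)$.

For $v\in S$, the pointwise stabiliser of the span of $H_vx_0$ is the
observable $\Q_v$-group $\bigcap_{h\in H_v}h\bA h^{-1}$. Let $\bP_v$ be its
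identity component, and put $P_v=\bP_v(\Q_v)$ and $P=\prod_vP_v$. The group $P$
is normalised by $H$, has finite index in $A^H$, and contains $(A^H)^+$.

By Lemma~\ref{focusing} below, $(g_i)$ is a bounded sequence times a sequence
in $P$. Multiplying on the left by a convergent sequence, and discarding the
indices outside a member of $\Ult$, affects neither stability, nor $\bA$, nor
the truth of the theorem. We may thus assume that
\[g_i\in P\quad\text{for all $i$}.\]
Then $g_ih=h\,a_i(h)$ for $h\in H$, where $a_i(h)=h^{-1}g_ih$ lies in $A$.

\subsubsection{Measures fibred over $H$}
Consider the closed subset
\[Y=\{(h,ha\Gamma)\mid h\in H,\ a\in A\}\subset H\times G/\Gamma.\]
The group $P$ acts on $Y$ by $p(h,y)=(h,py)$, and $H$ acts by
$\tau_{h'}(h,y)=(h'h,h'y)$. The image $\sigma$ of $\mu$ under
$h\mapsto(h,h\Gamma)$ is invariant under every $\tau_h$. Hence, for all
$h\in H$,
\begin{equation}\label{inv}
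\nu_i:=g_i\sigma\quad\text{is invariant under}\quad
g_i\tau_hg_i^{-1}=(g_ihg_i^{-1}h^{-1})\,\tau_h,
\end{equation}
where the commutator acts as an element of $P$. Each $\nu_i$ projects to $\mu$,
so the $\nu_i$ have a weak limit $\nu$, a Radon measure on $Y$.

\subsubsection{First use of non-divergence: tightness}
Embed $\bG$ in some $SL_m$ over $\Q$, with $\Gamma\subset SL_m(\Z_S)$. The maps
$h\mapsto g_ih$ have their entries in fixed finite dimensional spaces. Let $B$
be given by Proposition~\ref{nondiv} around an arbitrary point of $H$.
Multiplying \eqref{stab} over the places gives
$\sup_{h\in B}\cont(g_ihx)\gg\cont(x)\geq1$ for all integral $r$-vectors $x$.
Therefore, uniformly in $i$,
\[\mu\{h\in B\mid\sys(g_ih)<\eps\}\ll\eps^\alpha.\]
The set $\{g\Gamma\mid\sys(g)\geq\eps\}$ is compact by Mahler's criterion. So
the $\nu_i$ are uniformly tight above each compact subset of $H$. It follows
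that $\nu$ projects to $\mu$, and that
\begin{equation}\label{tight}
\nu_i(f_i)\to\nu(f)
\end{equation}
whenever the continuous functions $f_i$ on $Y$ are uniformly bounded, are
supported above a fixed compact subset of $H$, and tend to $f$ uniformly on
compact sets.

\subsubsection{Second use of non-divergence: no linear relation}
\label{secgeneric}
Let $W$ be generated by the one-parameter unipotent subgroups of $P$ which
preserve $\nu$. Let $\lie{w}=\bigoplus_v\lie{w}_v$ be the $\Q_S$-span of their
infinitesimal generators. Let $E$ be the smallest $\bA$-stable $\Q$-subspace of
the Lie algebra of $\bA$ such that
\[\Ad(H)\lie{w}\subset E(\Q_S).\]
Thus $\Ad(ha)^{-1}\lie{w}\subset E(\Q_S)$ for all $h\in H$ and $a\in A$.

\begin{proposition}\label{generic}
For $\nu$-almost every $(h,ha\Gamma)$, no non-zero rational linear form on $E$
vanishes on $\Ad(ha)^{-1}\lie{w}$.
\end{proposition}

\begin{proof}
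We may assume that $m=\dim E\geq1$, and work above a neighbourhood of a point
$h_0\in H$. Identify the dual representation $E^*$ of $\bA$ with $\Q^m$, in
such a way that $\Gamma\cap A$ preserves $\Z_S^m$.

\emph{The rescaling.} At each place $v$, choose a basis $X_1,\dots,X_d$ of
$\lie{w}_v$. Choose $X_{d+1},\dots,X_m$ such that
\[\Ad(h^{-1})X_1,\ \dots,\ \Ad(h^{-1})X_d,\ X_{d+1},\ \dots,\ X_m\]
is a basis of $E(\Q_v)$ for $h=h_0$, hence for $h$ near $h_0$. Fix $t\in\Q_v$
with $|t|>1$. For $n\geq0$, define the component at $v$ of
$D_n(h)\in GL_m(\Q_S)$ by
\[
\xi\longmapsto\Bigl(\bigl(t^n\,\xi(\Ad(h^{-1})X_j)\bigr)_{j\leq d},\
\bigl(\xi(X_j)\bigr)_{j>d}\Bigr).
\]
Let $x=\xi_1\wedge\dots\wedge\xi_r$, where the $\xi_j\in E^*(\Q_S)$ are
independent at every place. Passing from $D_0(h)x$ to $D_n(h)x$ multiplies each
Pl\"ucker coordinate by $t^{nl}$, where $l$ counts its indices which are at
most $d$. Hence:
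\begin{equation}\label{stretch}
\parbox{0.8\textwidth}{$\cont(D_n(h)x)$ is non-decreasing in $n$. It is
constant if all the $\xi_j$ vanish on $\Ad(h^{-1})\lie{w}$, and it tends to
infinity otherwise.}
\end{equation}
The maps $\theta_{n,i}(h)=D_n(h)\,a_i(h)$ have their entries in finite
dimensional spaces of analytic functions which depend on neither $n$ nor $i$.
Let $B$, $C$ and $\alpha$ be given by Proposition~\ref{nondiv}, and put
\[s_{n,i}(x)=\sup_{h\in B}\cont(\theta_{n,i}(h)x).\]

\emph{Claim. For every $R>0$ there is an $n$ such that, for most $i$, we have
$s_{n,i}(x)\geq R$ for all $r$ and all integral $r$-vectors $x$.}

By (G2), embed $\bigwedge^rE^*$ in a $\Q$-representation of $\bG$. Since
$h^{\pm1}$ and $D_0(h)^{\pm1}$ are bounded on $B$, \eqref{stretch} and
\eqref{stab} give, uniformly in $n$, $i$ and $x$,
\[
s_{n,i}(x)\geq s_{0,i}(x)\gg\prod_v\sup_{h\in B_v}\Nm{g_ihx_v}\gg\cont(x).
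\]
So, up to units, the inequality can fail only for $x$ in a finite set
independent of $n$ and $i$. By monotonicity in $n$, it suffices to treat one
$x=\xi_1\wedge\dots\wedge\xi_r$.

If the product above tends to infinity with $i$, then $n=0$ will do. Otherwise
each of its factors is bounded, because each is bounded below by \eqref{stab}.
By \eqref{compare}, $x$ is then a bounded vector, and so \emph{$\bA$ fixes
$x$}. This has two consequences. First,
$s_{n,i}(x)=\sup_{h\in B}\cont(D_n(h)x)$ does not depend on $i$. Secondly, the
common kernel $E'$ of the $\xi_j$ is a proper $\bA$-stable $\Q$-subspace of
$E$. By the minimality of $E$ and by \eqref{Z}, some $h\in B$ has
$\Ad(h^{-1})\lie{w}\not\subset E'(\Q_S)$. By \eqref{stretch}, $s_{n,i}(x)$
tends to infinity with $n$. This proves the claim.

\emph{End of the proof.} For $T>0$, consider the open subsets
\[O_{n,T}=\{(h,ha\Gamma)\mid h\in B,\ a\in A,\ \sys(D_n(h)a)<T\}\]
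of $Y$. Given $\rho\geq1$, take $n$ as in the claim with $R=\rho^m$. For most
$i$, Proposition~\ref{nondiv} gives
\[
\nu_i(O_{n,T})=\mu\{h\in B\mid\sys(\theta_{n,i}(h))<T\}\leq C(T/\rho)^\alpha.
\]
As $O_{n,T}$ is open, the same bound holds for $\nu(O_{n,T})$. Letting
$\rho\to\infty$, we see that $\bigcap_nO_{n,T}$ is $\nu$-null for every $T$.

Now let $h\in B$, and suppose that a non-zero $\xi\in\Z_S^m$ vanishes on
$\Ad(ha)^{-1}\lie{w}$. Then $a\xi$ vanishes on $\Ad(h^{-1})\lie{w}$, so
$\cont(D_n(h)a\xi)$ does not depend on $n$. Hence $(h,ha\Gamma)$ lies in
$\bigcap_nO_{n,T}$ for some integer $T$.
\end{proof}

\subsubsection{Ratner decomposition}
Let $\bL$ be the smallest algebraic subgroup of $\bG$ whose Lie algebra
contains $E$. It is defined over $\Q$ and normal in $\bA$, because $E$ is
rational and $\bA$-stable. On the other hand, $\bK_W(ha)$ is the smallest
$\Q$-subgroup whose Lie algebra contains $\Ad(ha)^{-1}\lie{w}$.
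Proposition~\ref{generic} therefore gives
\begin{equation}\label{KL}
\bK_W(ha)=\bL\quad\text{for $\nu$-almost every $(h,ha\Gamma)$}.
\end{equation}
In particular $\bL\in\Rat$.

A \emph{test function} will be a function $f(h,y)=\psi(h)\varphi(y)$ with
$\psi\in C_c(H)$ and $\varphi\in C_c(G/\Gamma)$. We define its average by
\[\bar f(h,ha\Gamma)=\psi(h)\cdot(ha\mu_L)(\varphi).\]
The group $\Gamma\cap A$ normalises $L^{++}$, and so it fixes $\mu_L$. Thus
$\bar f$ is a well defined, bounded and continuous function on $Y$. For
$\psi\geq0$, the image of $\psi\nu$ in $G/\Gamma$ is finite and $W$-invariant.
Apply Proposition~\ref{ratner} to it and use \eqref{KL}. By linearity we get,
for every test function,
\begin{equation}\label{average}
\nu(f)=\nu(\bar f).
\end{equation}

For $p\in P$, the function $f\circ p$ is a test function with average
$\bar f\circ p$. For $w\in(L^H)^+$ we have $(ha)^{-1}w(ha)\in L^+$, so that
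\begin{equation}\label{winv}
w\,ha\mu_L=ha\mu_L\qquad\text{and}\qquad\bar f\circ w=\bar f.
\end{equation}
By \eqref{average}, the subgroup $(L^H)^+$ of $P$ preserves $\nu$, and so lies
in $W$. The reverse inclusion follows from $\Ad(H)\lie{w}\subset E(\Q_S)$.
Hence
\begin{equation}\label{W}
W=(L^H)^+.
\end{equation}
In particular $W=\prod_vW_v$ is normalised by $H$. It is also normalised by
$P$, which normalises each $hLh^{-1}$.

\subsubsection{Proving boundedness modulo $W$}
Fix a place $v$ and put $k=\Q_v$. Let $\lie{h}$ and $\lie{p}$ be the Lie
algebras of $H_v$ and $P_v$. In this step, $g_i$ stands for its component at
$v$. For $h\in H_v$ this does not change the commutator in \eqref{inv}.

Let $\bW$ and $\bJ$ be the Zariski closures over $k$ of $W_v$ and of $H_vP_v$.
Then $\bW\subset\bP_v\subset\bJ$, and $\bW$ is normal in $\bJ$. By \eqref{W} we
have $W_v=\bW(k)^+$, which has finite index in $\bW(k)$ by (G4). Choose a
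$k$-representation $\pi\colon\bJ\to GL_\ell$ with kernel $\bW$. We first show
that
\begin{equation}\label{adbounded}
d\pi(\Ad(g_i)X)\ \text{is bounded for every $X\in\lie{h}$}.
\end{equation}

Suppose that this fails for some $X$. There are then scalars $s_i\to0$ such
that $Z_i=s_i\,d\pi(\Ad(g_i)X)$ has a limit $Z\neq0$. The matrix $Z_i$ is
conjugate to $s_i\,d\pi(X)$, so $Z$ is nilpotent. Since $H_v$ normalises $P_v$,
we have $\Ad(g_i)X-X\in\lie{p}$, and so $Z\in d\pi(\lie{p})$. By the Jordan
decomposition, $Z=d\pi(Z')$ for some nilpotent $Z'\in\lie{p}$. Put
$u_t=\exp(tZ')$ and $U=\{u_t\mid t\in k\}$.

Fix $t\in k$. The elements $h_i=\exp(ts_iX)$ are defined for most $i$, and they
tend to $e$ in $H_v$. Moreover
\[\pi(g_ih_ig_i^{-1})=\exp(tZ_i)\longrightarrow\exp(tZ)=\pi(u_t).\]
This holds also when $v$ is a prime: since $Z_i$ is bounded and $Z_i^\ell\to0$,
the exponential series converge uniformly for most $i$. So the commutators
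$z_i=g_ih_ig_i^{-1}h_i^{-1}\in P_v$ satisfy $\pi(z_i)\to\pi(u_t)$. By (G3) and
the finiteness of $\bW(k)/W_v$, we can write $z_i=w_iq_i$ with $w_i\in W_v$ and
$q_i\to q\in u_t\bW(k)$. For a test function $f$, \eqref{inv} and \eqref{winv}
give
\[
\nu_i(\bar f)=\nu_i(\bar f\circ z_i\tau_{h_i})=\nu_i(\bar f\circ q_i\tau_{h_i}).
\]
By \eqref{tight} we get $\nu(\bar f)=\nu(\bar f\circ q)$. By \eqref{average},
$q$ preserves $\nu$.

The stabiliser of $\nu$ in $U\bW(k)$ thus meets every coset of $\bW(k)$, and it
contains $W_v$. It therefore has finite index, and so contains the divisible
group $U$. By the definition of $W$, we get $U\subset W_v$. Hence $Z=0$, a
contradiction. This proves \eqref{adbounded}.

Exponentiating \eqref{adbounded}, we find a neighbourhood $B$ of $e$ in $H_v$
such that the elements $\pi(g_ihg_i^{-1})$, for $h\in B$ and most $i$, lie in
one compact subset of $GL_\ell(k)$. Choose a $k$-representation
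$\bP_v\to SL(V_0)$ with kernel $\bW$. By (G2), $V_0$ embeds in a
$k$-representation $V$ of $\bG$. It lies in the space of $\bW$-fixed vectors,
on which $\bJ$ acts through $\pi$. By \eqref{stab}, for $x\in V_0$ and most
$i$,
\begin{equation}\label{last}
\Nm{x}\ll\sup_{h\in B}\Nm{(g_ihg_i^{-1})\,g_ix}\ll\Nm{g_ix}.
\end{equation}
So $g_i^{-1}$ is bounded in $SL(V_0)$, and so is $g_i$. By (G3), $g_i$ is
bounded in $P_v$ modulo $\bW(k)$, hence modulo $W_v$.

\subsubsection{Conclusion}
Gathering the places, we can write $g_i=b_iw_i$ with $w_i\in W$ and
$b_i\to g_\infty$. For a test function $f$, \eqref{average}, \eqref{tight} and
\eqref{winv} give
\begin{align*}
\lim_i\nu_i(f)=\lim_i\nu_i(\bar f)
&=\lim_i\int_H\psi(h)\,(b_iw_ih\mu_L)(\varphi)\,d\mu(h)\\
&=\int_H\psi(h)\,(g_\infty h\mu_L)(\varphi)\,d\mu(h).
\end{align*}
All the integrals are bounded by $\Nm{\psi}_1\Nm{\varphi}_\infty$, so the
formula extends to $\psi\in L^1(H,\mu)$.

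It remains to identify $\bL$. By (G1), the Zariski closure $\bK_W(e)$ of $W$
over $\Q$ is the stabiliser of a rational vector $x$. Since $H$ normalises $W$,
we have $g_ihx=b_ihx$ for $h\in H$. So $x$ is a bounded vector, and
\[\bA\subset\bK_W(e)\subset\bL\subset\bA.\]
These groups are equal, and $W=(A^H)^+$ by \eqref{W}. This proves
Theorem~\ref{equi}.\qed

\subsection{Proof of Theorem~\ref{main}}\label{secdeduce}
The type of $\bA$ need not be determined by $\mu_\infty$, because averaging
over $\Omega$ can create more invariance. We enlarge $\bA$ accordingly.

\subsubsection{The Ratner type}
Put $W_0=\Stab_G(\mu_\infty)^+$. Choose any non-principal ultrafilter $\Ult$,
and let $\bA$, $b_i$, $w_i$ and $g_\infty$ be given by Theorem~\ref{equi}. Then
\[\lambda:=g_\infty^{-1}\mu_\infty=\int_\Omega\omega\mu_A\,d\mu(\omega).\]
The group $W_1=\Stab_G(\lambda)^+=g_\infty^{-1}W_0\,g_\infty$ contains
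$(A^H)^+$. Now let $\bL$ denote the smallest $\Q$-subgroup which contains
$(ha)^{-1}W_1(ha)$ for all $(h,a)\in H\times A$. It belongs to $\Rat$. It
contains $(A^H)^+$, hence $\bA$. It follows that $A^{++}\subset L^{++}$ and
$(A^H)^+\subset M$.

Let $\bK$ be one of the countably many proper $\Q$-subgroups of $\bL$. The
inclusion $(ha)^{-1}W_1(ha)\subset K$ fails for some $(h,a)$. By \eqref{Z} and
Fubini's theorem, it fails for almost every $(h,a)$. Thus $\bK_{W_1}(ha)=\bL$
almost everywhere on $H\times A$, and in particular on the open subset
$\Omega\times A^{++}$. As $a\mu_L=\mu_L$ for $a\in A^{++}$,
Proposition~\ref{ratner} applied to $\lambda$ and $W_1$ gives
\begin{equation}\label{final}
\mu_\infty=g_\infty\int_\Omega\omega\mu_L\,d\mu(\omega).
\end{equation}
Moreover $\bK_{W_0}(g_\infty g)=\bK_{W_1}(g)$ for all $g$. So the function
$g\Gamma\mapsto[\bK_{W_0}(g)]$ is $\mu_\infty$-almost everywhere equal to
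$[\bL]$. This function depends only on $\mu_\infty$. We define $[\bL_0]$ to be
its almost sure value.

\subsubsection{Finitely many subsequences}
Call a set $I$ of indices \emph{admissible} if there are $\bL\in[\bL_0]$ and
$g_\infty\in G$ satisfying \eqref{final}, and an infinite set $J\subset I$,
such that
\[
(g_i)_{i\in I}\ \text{is of class}\ O(1)M\qquad\text{and}\qquad
(g_i)_{i\in J}\ \text{is of class}\ g_\infty\,o(1)M.
\]
Every non-principal ultrafilter contains an admissible set. Indeed, in the
notation above, $w_i\in M$, and we may take for $I$ the set of $i$ such that
$b_i$ lies in a given compact neighbourhood of $g_\infty$.

Hence finitely many admissible sets $I_1,\dots,I_n$ cover all but finitely many
indices. Otherwise the complements of the admissible sets would all belong to
one non-principal ultrafilter. Shrink the corresponding sets $J_1,\dots,J_n$ so
that they are disjoint and still infinite. Put $J_j$ in the $j$-th part. Put
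every other index $i$ in a part $j$ such that $i\in I_j$, or in the first part
if there is no such $j$. Each part is admissible. This proves
Theorem~\ref{main}, with $n_\infty=e$.\qed

\subsection{Postponed statement}\label{secpost}
We return to the conventions of \S\ref{seccompl}.

\begin{lemma}[Richard--Shah]\label{focusing}
Let $(g_i)$ be analytically stable, and let $V$ be a representation of $\bG$
over $k=\Q_v$. Let $V_0$ be an $H_v$-stable subspace such that $(g_ix)$ is
bounded for every $x\in V_0$. Let $\bK$ be the pointwise stabiliser of $V_0$.
Then the component of $(g_i)$ at $v$ is bounded in $\bG(k)/\bK(k)$.
\end{lemma}

\begin{proof}
Let $\bG$ act on $\Hom(V_0,V)$ by composition on the left. The inclusion
$\iota$ has stabiliser $\bK$, and $g_i\iota$ has a limit $\iota_\infty$. Let
$\mathscr{O}\simeq\bG/\bK$ be the orbit of $\iota$, and let $\partial$ be its
complement in its Zariski closure. The set $\partial$ is closed, $\bG$-stable
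and defined over $k$. By (G3), it suffices to show that
$\iota_\infty\notin\partial$.

Some polynomial over $k$ vanishes on $\partial$ and not at $\iota$. It lies in
a finite dimensional $\bG$-stable space $V_1$ of polynomials which vanish on
$\partial$. Evaluation gives an equivariant polynomial map
$\Phi\colon\Hom(V_0,V)\to V_1^*$, which vanishes on $\partial$ and not at
$\iota$.

For $h\in H_v$, composition on the right with $h|_{V_0}$ is a linear
automorphism which commutes with $\bG$ and sends $\iota$ to $h\iota$. It
therefore preserves $\mathscr{O}$ and $\partial$. If $\iota_\infty\in\partial$,
then
\[
g_ih\,\Phi(\iota)=\Phi\bigl((g_i\iota)\circ h|_{V_0}\bigr)\longrightarrow
\Phi\bigl(\iota_\infty\circ h|_{V_0}\bigr)=0,
\]
uniformly for $h$ in a bounded set. This contradicts \eqref{stab}.
\end{proof}

\appendix

\section{Non-divergence. A review in the $S$-arithmetic setting}\label{appA}

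We explain how Proposition~\ref{nondiv} is read off \cite{KT}, using the
numbering of the arXiv version. Give $\prod_v\Q_v^{d_v}$ the product metric,
whose balls are products of balls, and a Haar measure $\lambda$. A function $f$
is \emph{$(C,\alpha)$-good} on an open set if, for every ball $B$ in that set
and every $\eps>0$,
\[
\lambda\{y\in B\mid|f(y)|<\eps\sup\nolimits_B|f|\}\leq C\eps^\alpha\lambda(B).
\]
We quote two results.
\begin{itemize}
\item Given a finite dimensional space of analytic functions near a point of
$\Q_v^d$, all its elements are $(C,\alpha)$-good on one neighbourhood of that
point, with the same constants. This is \cite[Theorem~4.3]{KT}, applied to a
basis of the germs modulo constants.
\item Let $B$ be a ball, $\tilde B$ the concentric ball with $3^m$ times its
radius, and $\theta\colon\tilde B\to GL_m(\Q_S)$ a continuous map. Let
$0<\rho_0<1$. Suppose that, for every integral $r$-vector $x$, the function
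$\cont(\theta(\cdot)x)$ is $(C,\alpha)$-good on $\tilde B$ and has supremum at
least $\rho_0$ on $B$. Then, for $0<\eps\leq\rho_0$,
\[
\lambda\{y\in B\mid\sys(\theta(y))<\eps\}\leq C'(\eps/\rho_0)^\alpha\lambda(B),
\]
where $C'$ depends only on $C$, $m$, $S$ and the $d_v$. This is
\cite[Theorem~8.3]{KT}. It is stated there with covolumes of $\Z_S$-submodules,
which are the contents of the corresponding $r$-vectors \cite[\S7]{KT}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{nondiv}]
Work in a product of analytic charts at $h_0$, in which $\mu$ is comparable to
$\lambda$. The minors of $\theta_v$ lie in a finite dimensional space which
depends only on $\mathscr{F}_v$ and $m$. Goodness passes to norms and to
products over the places \cite[Lemma~2.1, Corollary~2.3]{KT}. So the functions
$\cont(\theta(\cdot)x)$ are good on a fixed small ball $\tilde B$, with fixed
constants.

Dividing $\theta_\infty$ by $\rho$ divides $\cont(\theta x)$ by $\rho^r$ and
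$\sys(\theta)$ by $\rho$. We may thus assume that $\rho=1$. The second result,
with $\rho_0=1/2$, gives the estimate for $T\leq1/2$. For larger $T$ it holds
after increasing the constant.
\end{proof}

Mahler's criterion \cite[Theorem~7.10]{KT} says that the condition
$\sys\geq\eps$ defines a compact set of lattices of covolume one in $\Q_S^m$.
It applies to $G/\Gamma$ because, $\bG$ being semisimple, the map
$g\Gamma\mapsto g\Z_S^m$ is proper.

\section{Review on Ratner's theorem}\label{appB}

The measure classification is due to Ratner \cite{Ra1,Ra2} and to Margulis and
Tomanov \cite{MT}. For $S$-arithmetic lattices it takes the following form
\cite[Theorem~2]{To}.

\emph{Let $W=W^+$, and let $\lambda$ be a $W$-invariant ergodic probability on
$G/\Gamma$. There are $\bK\in\Rat$, a subgroup $K'$ of finite index in $K$, and
$g\in G$, such that $g^{-1}Wg\subset K'$, the orbit $K'\Gamma/\Gamma$ is
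closed, and $g^{-1}\lambda$ is the $K'$-invariant probability on this orbit.}

\begin{proof}[Proof of Proposition~\ref{ratner}]
By ergodic decomposition, it suffices to show that an ergodic probability
$\lambda$ equals $g\mu_{K_W(g)}$ for $\lambda$-almost every $g\Gamma$. Almost
every point has a dense $W$-orbit in the support of $\lambda$. Multiplying $g$
on the right by an element of $K'$, we may assume in the statement above that
$g\Gamma$ is any given such point. Then $\bK_W(g)\subset\bK$ and
\[K'\Gamma=\overline{g^{-1}Wg\,\Gamma}\subset K_W(g)^{++}\,\Gamma.\]
Since $\Gamma$ is countable, the connected groups $\bK_W(g)$ and $\bK$ have the
same dimension. So they are equal, and $K'\subset K^{++}$. Conversely $K'$ has
finite index in $K$, so it contains $K^+$, and $K^{++}\subset K'\Gamma$. Thus
$g^{-1}\lambda$ and $\mu_K$ are $K'$-invariant probabilities on the same
$K'$-orbit, and they coincide.
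\end{proof}

Finally let $\bL\in\Rat$, and apply this argument to $W=L^+$ and to an ergodic
component of $\mu_L$. We may take $g\in L$, so that $\bK=\bL$ and
$K'\subset L^{++}$. The closed subgroup $L^{++}$ therefore has finite index in
$L$ and is open, as stated in \S\ref{secratner}.

\end{document}
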